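# Infrared conductivity of layered $d$-wave superconductors with extended and resonant scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the conductivity of a layered $d$-wave superconductor containing point impurities of any strength and weak scatterers of any range. We use the quasiclassical theory with its full impurity vertex corrections and make no nodal approximation. For forward-peaked scattering we prove upper and lower bounds on the residual conductivity that hold at every impurity concentration. Lee's universal value, multiplied by a pair-breaking factor, is the lower bound, and the residual Lorenz number cannot exceed its Sommerfeld value. In the limit of small-angle scattering we obtain the weight, width and shape of a zero-temperature Drude peak. Its height grows exponentially with the square root of the transport time, until point impurities cut it off at the upper bound. In this regime the residual conductivity distinguishes resonant from weak impurities.

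## I. INTRODUCTION

The low-frequency absorption of a $d$-wave superconductor at zero temperature is caused by disorder. To use it as a probe of pairing, one must know which features depend on the kind of disorder. Graf, Palumbo, Rainer and Sauls (GPRS) [1] calculated the in-plane and $c$-axis infrared conductivities for isotropic in-plane scattering. They found strong absorption by resonant impurities and no discernible in-plane structure at twice the maximum gap $\Delta_0$. At zero frequency they recovered Lee's value [2],

$$\sigma_L=\frac{K}{\pi\Delta_0},\qquad K=e^2N_fv_f^2, \tag{1}$$

for every scattering cross section. Here $N_f$ is the normal density of states per spin, $v_f$ is the Fermi velocity, and $\hbar=k_B=1$.

Dopants between the layers produce extended potentials, for which vertex corrections are essential. Durst and Lee [3] kept three amplitudes $V_{1,2,3}$, for scattering within a node and between adjacent and opposite nodes. For dilute Born scatterers they obtained the residual conductivity

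$$\sigma_{00}=\sigma_L\left(\frac{V_1^2+2V_2^2+V_3^2}{2V_2^2+2V_3^2}\right)^2, \tag{2}$$

and a universal heat conductivity. Equation (2) does not apply at high concentration, and it diverges for small-angle scattering. Nunner and Hirschfeld [4] extended the nodal approximation to finite frequency. Broun *et al.* [5] dropped that approximation and solved the ladder equations numerically for extended Born scatterers together with unitary point defects.

Iyengar and Franz [6] showed that for zero-angle scattering the uncondensed spectral weight is given by the density of states. Their method determines neither that density of states nor the frequency distribution of the weight. Single-particle spectra for finite-range disorder were studied in Refs. [7,8], and the different case of defects larger than the coherence length in Ref. [9].

Here we treat the disorder model of Ref. [5] analytically, on the circular Fermi surface of GPRS and with an arbitrary phase shift for the point defects. Our first result is

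$$\boxed{\;\sigma_L\sqrt{1-n_0^2}\;\le\;\frac{\kappa_{00}}{L_0T}\;\le\;\sigma_{00}\;\le\;K\tau_\parallel\,(1-\bar\sigma+\bar\sigma n_0^2).\;} \tag{3}$$

In this relation $n_0=N(0)/N_f$ is the residual density of states, $\kappa_{00}$ is the heat conductivity for $T\to0$, and $L_0=\pi^2/3e^2$. The normal-state lifetime $\tau_\parallel$ and normalized cross section $\bar\sigma$ refer to the point impurities alone. The inequalities hold at all concentrations, for a class of extended potentials that includes Gaussian and screened Coulomb potentials of any range.

Our second result is the asymptotically exact low-frequency spectrum for small-angle scattering. It supplies the quantities left open in Ref. [6] and shows what replaces the divergence of Eq. (2). It also reaches the upper bound in Eq. (3), while dilute point impurities reach the lower bound.

Section II defines the model. In Sec. III we reduce the linear response to scalar integral equations. Section IV contains the proof of Eq. (3), the Drude peak, and the absorption near the gap. The small-angle asymptotics are derived in the Appendix.

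## II. QUASICLASSICAL THEORY

### A. Basic equations

We measure the Fermi-surface angle $\phi$ from a node, so that $\Delta=\Delta_0\sin2\phi$. As in Ref. [1], $\Delta_0$ is the actual gap amplitude of the sample, Landau molecular fields are omitted, and interlayer scattering is kept only in the $c$-axis current. Brackets denote Fermi-surface averages, a tilde denotes evaluation at a second angle $\tilde\phi$, and a prime denotes $\partial_\phi$.

Extended scatterers with concentration $c_e$ and potential $V(q)$ enter through the Born kernel $W(\phi-\tilde\phi)=\pi N_fc_e|V(q)|^2$. We write $WF=\langle W(\phi-\tilde\phi)\tilde F\rangle_{\tilde\phi}$.

Up to a constant gauge rotation, the equilibrium propagator of Ref. [1] is $-i\pi\hat g$, where $\hat g=g\hat\tau_3+f\hat\tau_1$ and $\hat g^2=1$. It satisfies Eilenberger's equation [10],

$$[\hat h,\hat g]=0,\qquad \hat h=z\hat\tau_3+\Delta\hat\tau_1+i\mu+W\hat g . \tag{4}$$

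For the retarded propagator $z=-i\epsilon+\Sigma$. With $G=\langle g\rangle$, the $t$ matrix of the point impurities gives

$$\Sigma=\frac{1}{2\tau_\parallel}\frac{G}{1-\bar\sigma+\bar\sigma G^2},\qquad 
\mu=\frac{1}{2\tau_\parallel}\frac{\sqrt{\bar\sigma(1-\bar\sigma)}\,(1-G^2)}{1-\bar\sigma+\bar\sigma G^2}. \tag{5}$$

A constant has been dropped from $\mu$. The Born and unitarity limits are $\bar\sigma=0$ and $\bar\sigma=1$.

### B. Equilibrium solution

Equation (4) implies $\hat h=\Omega\hat g+i\mu$ for a function $\Omega(\phi)$, that is,

$$\Omega g=z+Wg,\qquad \Omega f=\Delta+Wf . \tag{6}$$

With $g=\cos\theta$ and $f=\sin\theta$ this gives

$$z\sin\theta-\Delta\cos\theta+\langle W\sin(\theta-\tilde\theta)\rangle_{\tilde\phi}=0 . \tag{7}$$

The advanced solution follows from $z\to-z^*$, $\theta\to\pi-\theta^*$, $\Omega\to\Omega^*$ and $\mu\to\mu^*$.

We consider the physical retarded solution. It is continuous in $\phi$, has a positive angle-resolved density of states $\mathrm{Re}\,g$, and has the symmetry of the gap,

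$$\theta(-\phi)=-\theta(\phi),\qquad\theta(\pi/2-\phi)=\theta(\phi). \tag{8}$$

Equation (5) then gives $\mathrm{Re}\,z\ge0$. At $\epsilon=0$ the angle $\theta$ is real, $G=n_0$, and $z=\gamma\equiv\Sigma(n_0)$.

### C. The scattering model

We call the extended scatterers *forward peaked* if

$$W(\phi)=w(\cos\phi),\qquad w(x)=\sum_{n\ge0}a_n(1+x)^n,\qquad a_n\ge0,\quad w(1)<\infty. \tag{9}$$

Since $q^2=2k_f^2(1-\cos\phi)$, this holds whenever $|V(q)|^2$ is a positive superposition of Gaussians. Examples are $e^{-q^2R^2}$, $(q^2+q_0^2)^{-2}$, and the form $e^{-2qR}/(q+q_0)^2$ for a screened remote charge.

We use two consequences of Eq. (9). The function $w$ is nondecreasing and convex on $[-1,1]$, and $w_e(x)=w(x)+w(-x)$ is a power series in $x^2$ with nonnegative coefficients.

The *small-angle model* is obtained by letting the width of $W$ go to zero at fixed $D=\frac12\langle\phi^2W\rangle$. Expanding Eq. (7) in $\phi-\tilde\phi$ gives

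$$D\theta''=z\sin\theta-\Delta\cos\theta . \tag{10}$$

This has the form of Usadel's equation [11], with diffusion along the Fermi surface. The normal-state transport rate is $1/\tau_\parallel+1/\tau_s$, where $1/\tau_s=2D$.

## III. LINEAR CURRENT RESPONSE

### A. In-plane conductivity

Let the indices 1 and 2 label equilibrium solutions at energies $\epsilon-\omega/2$ and $\epsilon+\omega/2$, each either retarded or advanced. Let $v=\sqrt2\cos(\phi-\phi_E)$, where $\phi_E$ is the direction of the field. By fourfold symmetry the conductivity does not depend on $\phi_E$.

The response to a perturbation $v\hat\tau_3$ of $\hat h$ obeys

$$\hat h_2\,\delta\hat g-\delta\hat g\,\hat h_1=\hat g_2\hat B-\hat B\hat g_1,\qquad \hat B=v\hat\tau_3+W\delta\hat g, \tag{11}$$

with the normalization condition $\hat g_2\delta\hat g+\delta\hat g\hat g_1=0$. The term $W\delta\hat g$ is the vertex correction. The point impurities and the singlet pairing interaction contribute none, because $\delta\hat g$ is odd under inversion.

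Put $\theta_\pm=(\theta_1\pm\theta_2)/2$. The matrices that satisfy the normalization condition are spanned by

$$\hat e_+=\hat\tau_1\cos\theta_+-\hat\tau_3\sin\theta_+,\qquad \hat e_-=\hat g_2\hat e_+=i\hat\tau_2\cos\theta_--\sin\theta_- .$$

The projector onto this span is $\Pi\hat B=\frac12(\hat B-\hat g_2\hat B\hat g_1)$. It acts as

$$\Pi\hat\tau_3=-\sin\theta_+\,\hat e_+,\qquad \Pi\hat1=-\sin\theta_-\,\hat e_-,\qquad \Pi\hat e_\pm(\tilde\phi)=\cos(\theta_\pm-\tilde\theta_\pm)\,\hat e_\pm .$$

We multiply Eq. (11) from the left by $\hat g_2/2$ and write $\delta\hat g=-x\hat e_+-y\hat e_-$. With $d=i(\mu_2-\mu_1)/2$ this gives

$$\mathcal L_+x+d\,y=v\sin\theta_+,\qquad \mathcal L_-y+d\,x=0, \tag{12}$$

$$\mathcal L_\pm x=\tfrac12(\Omega_1+\Omega_2)x-\langle W\cos(\theta_\pm-\tilde\theta_\pm)\tilde x\rangle_{\tilde\phi}. \tag{13}$$

The current is determined by

$$P=\tfrac12\langle v\,\mathrm{Tr}\,\hat\tau_3\delta\hat g\rangle=\big\langle v\sin\theta_+\,(\mathcal L_+-d^2\mathcal L_-^{-1})^{-1}\,v\sin\theta_+\big\rangle . \tag{14}$$

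The Keldysh decomposition is the same as in Ref. [1]. With $t_{1,2}=\tanh[(\epsilon\mp\omega/2)/2T]$ it reads

$$\sigma(\omega)=\frac{K}{4\omega}\int d\epsilon\,\big[t_1P^{RR}-t_2P^{AA}+(t_2-t_1)P^{AR}\big], \tag{15}$$

where the superscripts refer to solutions 1 and 2 in that order. For $W=0$ this is the GPRS formula. Since $P^{AA}=(P^{RR})^*$,

$$\mathrm{Re}\,\sigma(\omega)=\frac{K}{4\omega}\int d\epsilon\,(t_2-t_1)\,\mathrm{Re}\,(P^{AR}-P^{RR}). \tag{16}$$

Subtracting Eqs. (6) for the two solutions and projecting on the direction $(-\sin\theta_+,\cos\theta_+)$ gives the Ward identity

$$\mathcal L_+\sin\theta_-=\tfrac12\,\delta z\,\sin\theta_+,\qquad\delta z=z_2-z_1 . \tag{17}$$

For $d=0$ we substitute $x=2u\sin\theta_-$ in Eq. (12), multiply by $2\sin\theta_-$, and use Eq. (17). In terms of $\delta g=g_2-g_1$ and $\delta f=f_2-f_1$,

$$\delta z\,\delta g\,u+\big\langle W\,(\delta g\,\delta\tilde g+\delta f\,\delta\tilde f)(u-\tilde u)\big\rangle_{\tilde\phi}=v\,\delta g,\qquad P=\langle v\,\delta g\,u\rangle . \tag{18}$$

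The ladder sum thus becomes one equation of Boltzmann form at every frequency, as it does in Holstein's theory of normal metals [12]. The condition $d=0$ holds at all energies for $\bar\sigma=0$ or 1, and for every $\bar\sigma$ at $\epsilon=\omega=0$.

In the small-angle model Eq. (13) becomes

$$\mathcal L_\pm=-D\partial_\phi^2+\tfrac12(U_1+U_2)-D(\theta_\mp')^2,\qquad U=z\cos\theta+\Delta\sin\theta, \tag{19}$$

and the collision term in Eq. (18) becomes $-4D(u'\sin^2\theta_-)'$.

### B. Static charge and heat conductivities

A temperature gradient drives only the $AR$ component, with a source proportional to $v(\hat g_2-\hat g_1)$, and the heat current involves $\mathrm{Tr}\,\delta\hat g$ [13]. The calculation above therefore applies with $\hat\tau_3$ replaced by $\hat1$, which exchanges the labels $+$ and $-$.

For $d=0$ and $\omega\to0$, with $n_F$ the Fermi function,

$$\sigma=\int d\epsilon\,(-\partial_\epsilon n_F)\,\sigma_e,\qquad \kappa=\frac1{e^2T}\int d\epsilon\,\epsilon^2(-\partial_\epsilon n_F)\,\sigma_h,$$

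$$\sigma_e=\tfrac12K\,(P^{AR}-\mathrm{Re}\,P^{RR}),\qquad \sigma_h=\tfrac12K\,P^h . \tag{20}$$

Write the retarded angle as $\theta=\alpha+i\beta$. For the $AR$ pair, $\theta_+=\pi/2+i\beta$ and $\theta_-=\pi/2-\alpha$. Define $\mathcal R[\Omega,c,s]=\langle vs\,(\Omega-Wc)^{-1}vs\rangle$, where $Wc$ is the operator with kernel $W(\phi-\tilde\phi)c(\phi,\tilde\phi)$. Then

$$\begin{aligned}
P^{AR}&=\mathcal R[\mathrm{Re}\,\Omega,\ \cosh(\beta-\tilde\beta),\ \cosh\beta],\\
P^{RR}&=\mathcal R[\Omega,\ \cos(\theta-\tilde\theta),\ \sin\theta],\\
P^{h}&=\mathcal R[\mathrm{Re}\,\Omega,\ \cos(\alpha-\tilde\alpha),\ \cos\alpha].
\end{aligned}\tag{21}$$

The residual values are $\sigma_{00}=\sigma_e(0)$ and $\kappa_{00}/L_0T=\sigma_h(0)$.

### C. Interplane conductivity

The $c$-axis formulas of GPRS contain only equilibrium propagators and remain valid here. For an interlayer scattering rate proportional to $e^{b\cos(\phi-\tilde\phi)}$, their dissipative part at $T=0$ and $\omega\to0$ is

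$$\frac{\sigma_{00}^\perp}{\sigma_n^\perp}=\frac{\langle\langle e^{b\cos(\phi-\tilde\phi)}g\tilde g\rangle\rangle}{I_0(b)} . \tag{22}$$

Here $\sigma_n^\perp$ is the normal-state value and $I_0$ is a modified Bessel function. The pair term drops out because $f^R=f^A$ at $\epsilon=0$.

## IV. RESULTS

### A. Bounds on the residual conductivity

We now prove Eq. (3) for every kernel of the form (9) and all $\tau_\parallel$, $\bar\sigma$ and $\Delta_0>0$.

*1. Charge and heat.* We show more generally that $\sigma_e(\epsilon)\ge\sigma_h(\epsilon)$ at every energy where $d=0$.

Take $\phi_E=\pi/4$. The reflection $M\phi=-\pi/2-\phi$ reverses $v$ and leaves $\theta$ and $\Omega$ unchanged. We may therefore work on the half circle $S$ where $v>0$, with the folded kernel

$$W_-(\phi,\tilde\phi)=W(\phi-\tilde\phi)-W(\phi-M\tilde\phi)\ge0 .$$

The sign follows because $\phi$ is closer to $\tilde\phi$ than to its mirror image.

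The Ward identity (17) reads

$$\mathrm{Re}\,\Omega\,\cos\alpha=\mathrm{Re}\,z\,\cosh\beta+\langle W\cosh(\beta-\tilde\beta)\cos\tilde\alpha\rangle_{\tilde\phi}. \tag{23}$$

Here $\cos\alpha>0$, since $\mathrm{Re}\,g=\cos\alpha\cosh\beta$. For $W\ne0$, restricting the last integral to $S$ and replacing $W$ by $W_-$ makes it strictly smaller at each $\phi$. The positive operator $(\mathrm{Re}\,\Omega)^{-1}W_-\cosh(\beta-\tilde\beta)$ thus has norm less than one in the maximum norm weighted by $1/\cos\alpha$. It follows that the series

$$\mathcal R=2\sum_{m=0}^\infty\int_{S}\prod_{j=0}^m\frac{d\phi_j}{2\pi\,\Omega(\phi_j)}\;(vs)(\phi_0)\,(vs)(\phi_m)\prod_{j=1}^m (W_-c)(\phi_{j-1},\phi_j) \tag{24}$$

converges for $P^{AR}$, with nonnegative integrands.

Now compare the three integrands. The interior factors satisfy $|\Omega|\ge\mathrm{Re}\,\Omega$, and both $|\cos(\theta-\tilde\theta)|$ and $|\cos(\alpha-\tilde\alpha)|$ are at most $\cosh(\beta-\tilde\beta)$. For the end points, the identity $|\sin\theta|^2+\cos^2\alpha=\cosh^2\beta$ and the Schwarz inequality give

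$$|\sin\theta\,\sin\tilde\theta|+\cos\alpha\cos\tilde\alpha\le\cosh\beta\cosh\tilde\beta .$$

The other two series therefore converge as well, and

$$|P^{RR}|+|P^h|\le P^{AR}. \tag{25}$$

This proves $\sigma_e\ge\sigma_h$. The comparison of paths is of the kind used for the diamagnetic inequality [14].

At $\epsilon=0$, the $m=1$ term of $\sigma_e-\sigma_h$ contains the factor $W_-\sin^2(\theta-\tilde\theta)$. So within the class (9), the residual Wiedemann–Franz law holds exactly if and only if $W$ is constant.

At $\epsilon=0$, both $P^{RR}$ and $P^h$ involve the real symmetric operator

$$H=\Omega-W\cos(\theta-\tilde\theta).$$

The norm estimate shows that $H$ is positive definite on functions that are odd under either antinodal reflection. It is therefore positive definite on all functions odd under inversion.

*2. Upper bound.* At $\epsilon=\omega=0$ the $AR$ pair has $\delta z=2\gamma$, $\delta g=2g$ and $\delta f=0$. Multiplying Eq. (18) by $u$ and averaging gives

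$$P^{AR}=2\langle gvu\rangle=4\gamma\langle gu^2\rangle+2\langle\langle Wg\tilde g(u-\tilde u)^2\rangle\rangle .$$

Since $\langle gv^2\rangle=n_0$, the Schwarz inequality yields

$$(P^{AR})^2\le4n_0\langle gu^2\rangle\le n_0P^{AR}/\gamma .$$

Positivity of $H$ gives $P^{RR}\ge0$. Hence $\sigma_{00}\le Kn_0/2\gamma$, which by Eq. (5) is the last inequality in Eq. (3).

*3. Monotonicity of $\theta$.* For the lower bound we first show that, at $\epsilon=0$, the angle $\theta$ is nondecreasing on the quadrant $Q=[-\pi/4,\pi/4]$. Define

$$W_A(\delta)=w_e(\cos\delta)-w_e(\sin\delta),\qquad W_B(\delta)=w_e(\cos\delta)+w_e(\sin\delta).$$

Both functions are even. By Eq. (9), $W_A$ is nonincreasing on $[0,\pi/2]$ and odd about $\pi/4$. The function $W_B$ is nonincreasing on $[0,\pi/4]$ and even about $\pi/4$. For $\phi,\tilde\phi\in[0,\pi/4]$ we also have

$$|\phi-\tilde\phi|\le\min(\phi+\tilde\phi,\ \pi/2-\phi-\tilde\phi). \tag{26}$$

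Fold the equation $(\Omega-W)f=\Delta$ onto this octant, using Eq. (8). The kernel becomes $W_A(\phi-\tilde\phi)-W_A(\phi+\tilde\phi)$, which is nonnegative. The iteration series converges by the argument following Eq. (23), applied to the reflection $\phi\to-\phi$. Thus $f\ge\Delta/\Omega\ge0$ on the octant.

Because $W$ depends only on the difference of angles, differentiating Eq. (7) gives a second Ward identity,

$$H\theta'=\Delta'g . \tag{27}$$

Both sides have the symmetry of $\cos2\phi$. On the octant the source is nonnegative, and the folded form of the kernel $W\cos(\theta-\tilde\theta)$ is

$$g\tilde g\,[W_A(\phi-\tilde\phi)+W_A(\phi+\tilde\phi)]+f\tilde f\,[W_B(\phi-\tilde\phi)-W_B(\phi+\tilde\phi)] .$$

Both square brackets are nonnegative by Eq. (26). Every term of the convergent series for $\theta'$ is then nonnegative, so $\theta'\ge0$ on $Q$.

In particular $g$ is smallest at the antinode, and

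$$k\equiv f(\pi/4)\ge\sqrt{1-n_0^2}. \tag{28}$$

*4. Lower bound.* Take $\phi_E=0$. For any function $y$ odd under inversion, positivity of $H$ gives

$$P^h\ge\langle vgy\rangle^2/\langle yHy\rangle .$$

Choose $y=\rho\,\theta'$, with $\rho=1$ on $Q$, $\rho=-1$ on $Q+\pi$, and $\rho=0$ elsewhere. By Eq. (27),

$$\langle yHy\rangle=\langle\rho^2\theta'\Delta'g\rangle+R,\qquad R=\tfrac12\langle\langle W\cos(\theta-\tilde\theta)\,\theta'\tilde\theta'(\rho-\tilde\rho)^2\rangle\rangle .$$

Summing over pairs of quadrants, with $\theta(\phi+\pi/2)=-\theta(\phi)$, gives

$$R=\frac1{\pi^2}\int_Q\!\int_Q d\phi\,d\tilde\phi\;\theta'\tilde\theta'\,\big[(w_b-w_a)\,g\tilde g+(w_a+w_b)\,f\tilde f\big], \tag{29}$$

where $w_a=\frac12w_e(\sin\delta)$, $w_b=w(-\cos\delta)$ and $\delta=\phi-\tilde\phi$.

The first term in Eq. (29) is nonpositive, because $w_a\ge w(0)\ge w_b$ for $|\delta|\le\pi/2$. In the second term $f\theta'$ is odd, and it is nonnegative for $\phi>0$. Folding onto the octant leaves the kernel

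$$(w_a+w_b)(\phi-\tilde\phi)-(w_a+w_b)(\phi+\tilde\phi).$$

This is nonpositive because $w_a+w_b$ is nondecreasing in $|\delta|$. Hence $R\le0$.

Let an overbar denote the average on $Q$ with the probability measure $df/2k=g\theta'd\phi/2k$. Then

$$\langle vgy\rangle=\frac{2\sqrt2\,k}{\pi}\,\overline{\cos\phi},\qquad \langle yHy\rangle\le\frac{4\Delta_0k}{\pi}\,\overline{\cos2\phi}.$$

Finally, $(\overline{\cos\phi})^2\ge2\,\overline{\cos\phi}-1\ge\overline{\cos2\phi}$. Therefore $P^h\ge2k/\pi\Delta_0$, or

$$\kappa_{00}/L_0T\ge k\,\sigma_L . \tag{30}$$

Together with Eq. (28), this completes the proof of Eq. (3).

For point impurities alone, Eq. (21) reduces to the known value $\sigma_{00}=\kappa_{00}/L_0T=\sigma_Lk\,\mathrm E(k)$ [13,15], where $\mathrm E$ is the complete elliptic integral of the second kind. Equation (30) is then within a factor $\pi/2$ of the exact value at all concentrations, and it is exact in the dilute limit. Some restriction on the kernel is necessary, since Eq. (2) gives $\sigma_{00}<\sigma_L$ when backscattering dominates.

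The bounds can be applied without knowing $V(q)$. For resonant point defects, for example, the measured residual conductivity and density of states limit the defect concentration through $1/\tau_\parallel\le Kn_0^2/\sigma_{00}$.

### B. The residual Drude peak

In the small-angle model the nodal region has the angular and energy scales

$$\phi_s=(4\Delta_0\tau_s)^{-1/3},\qquad E_s=2\Delta_0\phi_s=D/\phi_s^2 . \tag{31}$$

Let $Y(\xi)$ be the solution, with $0<Y\le\pi/2$, of the parameter-free problem

$$d^2Y/d\xi^2=\xi\sin Y,\qquad Y(0)=\pi/2,\quad Y(\infty)=0 .$$

It defines two pure numbers,

$$c_1=2\int_0^\infty\sin Y\,d\xi,\qquad c_2=\lim_{\xi\to\infty}\frac{Y(\xi)}{\mathrm{Ai}(\xi)}, \tag{32}$$

where $\mathrm{Ai}$ is the Airy function.

Suppose that the sample is clean, $\Delta_0\tau_s\to\infty$, and that smooth disorder dominates its normal resistivity, $\tau_s/\tau_\parallel\to0$. The Appendix shows that at $T=0$, for any $\bar\sigma$ and bounded $\omega\tau_q$,

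$$\mathrm{Re}\,\sigma(\omega)\simeq\frac{Kn_0\tau_q}{1+\omega^2\tau_q^2},\qquad n_0\simeq\frac{2c_1}{\pi}\,\phi_s, \tag{33}$$

$$\frac1{\tau_q}=\frac{n_0}{\tau_\parallel(1-\bar\sigma+\bar\sigma n_0^2)}+\frac1{\tau_*},\qquad \frac1{\tau_*}=\frac{2c_2^2}{\pi c_1}E_s\,e^{-A}, \tag{34}$$

$$A=\frac{2}{\sqrt\pi}\,\Gamma(3/4)^2\sqrt{\Delta_0\tau_s}\approx1.69\sqrt{\Delta_0\tau_s}. \tag{35}$$

The sign $\simeq$ means that the ratio of the two sides tends to one. The weight of the peak is $n_0$, in agreement with Ref. [6].

The exponential has a simple origin. To lose its current by small deflections, a quasiparticle must pass an antinode, where the zero-energy density of states is exponentially small. Point impurities bypass this barrier. The two processes add as resistivities,

$$\frac1{\sigma_{00}}\simeq\frac{2c_2^2}{\pi c_1^2}\,\frac{e^{-A}}{\sigma_L}+\frac1{K\tau_\parallel(1-\bar\sigma+\bar\sigma n_0^2)} . \tag{36}$$

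Without point impurities, $\sigma_{00}$ is finite but exponentially larger than both $\sigma_L$ and the normal conductivity $K\tau_s$. The heat conductivity remains of order $L_0T\sigma_L$, so the Lorenz number is exponentially small.

When the second term dominates, Eq. (36) reaches the upper bound in Eq. (3). Weak point defects then give $\sigma_{00}\simeq K\tau_\parallel$, as if the sample were normal and had no smooth disorder. Resonant defects give $K\tau_\parallel n_0^2$. At equal normal-state scattering rate these values differ by a factor of order $(\Delta_0\tau_s)^{2/3}$, whereas both equal $\sigma_L$ for dilute isotropic scattering.

Since $g$ is concentrated at the four nodes, Eq. (22) at fixed $b$ becomes

$$\frac{\sigma_{00}^\perp}{\sigma_n^\perp}\simeq n_0^2\,\frac{1+\cosh b}{2I_0(b)} . \tag{37}$$

When resonant defects set the width of the peak, the in-plane and $c$-axis residual conductivities therefore both increase with smooth disorder, as $\tau_s^{-2/3}$.

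### C. Absorption near the gap

We finally consider the small-angle model without point impurities, at $T=0$ and fixed $\omega/\Delta_0$. This subsection is perturbation theory to first order in $1/\tau_s$, and we do not bound its remainder. The scaling (31) indicates that it requires $\omega\gg E_s$.

Here $\delta z=-i\omega$. Expanding Eq. (14) about $x=2v\sin\theta_-/\delta z$ and using Eq. (17) gives the identity

$$P=\frac{\langle\delta g\rangle}{-i\omega}+\frac{4D}{\omega^2}\langle\sin^2\theta_-\rangle+\langle r\mathcal L_+^{-1}r\rangle,\qquad r=\frac{2D}{\delta z}\big[2v'(\sin\theta_-)'+v''\sin\theta_-\big].$$

The first term drops out of Eq. (16), and the last carries a factor $D^2$. In the second term we use $2\sin^2\theta_-=1-g_1g_2-f_1f_2$ with clean propagators. The energy integral is then Allen's $s$-wave integral [16],

$$\int_{|\Delta|}^{\omega-|\Delta|}d\epsilon\,\frac{\epsilon(\omega-\epsilon)+\Delta^2}{\sqrt{\epsilon^2-\Delta^2}\sqrt{(\omega-\epsilon)^2-\Delta^2}}=\omega\,\mathrm E\Big(\sqrt{1-4\Delta^2/\omega^2}\Big),\qquad\omega>2|\Delta| .$$

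Averaging over the Fermi surface gives

$$\mathrm{Re}\,\sigma=\frac{K}{\omega^2\tau_s}\,\Phi\Big(\frac{\omega}{2\Delta_0}\Big),\qquad \Phi(s)=\frac2\pi\int_0^{\min(1,1/s)}\frac{s\,\mathrm E(\sqrt{1-y^2})}{\sqrt{1-s^2y^2}}\,dy . \tag{38}$$

The angular average of Allen's formula has been used as an approximation for $d$-wave superconductors [17]. The derivation above identifies it as the actual leading term for small-angle disorder.

At small $s$ one has $\Phi\simeq\pi s/4$, so the absorption between the Drude peak and the gap lies far below Lee's value:

$$\mathrm{Re}\,\sigma\approx\frac{\pi^2}{8\omega\tau_s}\,\sigma_L,\qquad E_s\ll\omega\ll\Delta_0 . \tag{39}$$

The function $\Phi$ increases for $s<1$ and decreases toward unity for $s>1$. Just below the maximum, $\Phi(1)-\Phi(s)\simeq\sqrt{2(1-s)}$. To this order $\omega^2\,\mathrm{Re}\,\sigma$ therefore has a cusp maximum at $2\Delta_0$.

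## V. CONCLUSION

For forward-peaked disorder of any range and concentration, the residual conductivity of the $d$-wave model lies between the two bounds of Eq. (3). The isotropic result of Ref. [1] is at the lower end. Small-angle scattering with a few point defects reaches the upper end, where the conductivity depends strongly on whether the defects are resonant. Equations (33)–(37) give the corresponding Drude peak and $c$-axis conductivity.

These are results of the quasiclassical theory for a circular Fermi surface. Like Refs. [1–5], they omit crossed impurity diagrams and localization corrections [18,19]. In Secs. IV B and IV C the scattering angle goes to zero before the clean limit is taken, which is the opposite order to Eq. (2). The exponential term is the most sensitive to this idealization. In a real sample we expect large-angle scattering to set the width of the peak, as the point defects do in Eq. (34).

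## APPENDIX

We derive Eqs. (33)–(35). Take $\phi_E=\pi/4$, so that $v=\cos\phi+\sin\phi$. By symmetry the response problem reduces to the quadrant $Q$, with a Dirichlet condition at $-\pi/4$ and a Neumann condition at $\pi/4$. Averages and norms use the measure $2\,d\phi/\pi$. We write $\xi=\phi/\phi_s$, and $c$ denotes positive numerical constants.

### 1. The solution for $z=0$

On $[0,\pi/4]$ put $\theta_0=\pi/2-\chi$, so that $g_0=\sin\chi$ and

$$D\chi''=\Delta\sin\chi,\qquad\chi(0)=\pi/2,\quad\chi'(\pi/4)=0 .$$

The constants $0$ and $\pi/2$ are a subsolution and a supersolution, and the sine increases between them. There is therefore a unique solution in this range. It is positive, decreasing and convex.

Since $2\xi/\pi\le\Delta/E_s\le\xi$, we have $\partial_\xi^2\chi\ge\chi$ for $\xi\ge\pi^2/4$. Comparison with a hyperbolic cosine gives, uniformly in $D$,

$$\chi=O(e^{-\xi}),\qquad\partial_\xi\chi=O\big((1+\xi)e^{-\xi}\big). \tag{A1}$$

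Compactness and uniqueness then imply $\chi\to Y(\xi)$ as $D/\Delta_0\to0$. Dominated convergence gives $\langle g_0\rangle\simeq2c_1\phi_s/\pi$.

To find $\chi_m=\chi(\pi/4)$, let $\chi_l$ solve $D\chi_l''=\Delta\chi_l$ with the same value and slope at $\pi/4$. Then

$$[\chi_l^2(\chi/\chi_l)']'=-\chi_l\,(\Delta/D)(\chi-\sin\chi).$$

We integrate twice from $\pi/4$, using Eq. (A1) and the fact that $\chi_l$ decreases. The result is

$$0\le1-\chi/\chi_l=O\big((1+\xi)e^{-2\xi}\big). \tag{A2}$$

The linear equation has a simple turning point at the node, so the standard Liouville–Green and Airy approximations apply [20]. At fixed $\phi>0$ and at fixed $\xi$, respectively,

$$\chi_l\simeq\chi_m\Big(\frac{\Delta_0}{\Delta}\Big)^{1/4}\cosh\int_\phi^{\pi/4}\!\sqrt{\Delta/D}\,d\phi,\qquad \chi_l\simeq\chi_m\sqrt\pi\Big(\frac{\Delta_0}{E_s}\Big)^{1/4}e^{A/2}\mathrm{Ai}(\xi).$$

Here $A=2\int_0^{\pi/4}\sqrt{\Delta/D}\,d\phi$, which evaluates to Eq. (35).

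Letting $D\to0$ and then $\xi\to\infty$ in Eq. (A2) shows that the coefficient of $\mathrm{Ai}$ has a finite nonzero limit, equal to $c_2$. The integral of $g_0^{-2}$ is concentrated at the antinode, where $g_0\simeq\chi_m\cosh[\sqrt{\Delta_0/D}\,(\pi/4-\phi)]$. Thus

$$\int_0^{\pi/4}\frac{d\phi}{g_0^2}\simeq\frac{\sqrt{D/\Delta_0}}{\chi_m^2}\simeq\frac{\pi\phi_s}{c_2^2}\,e^{A}. \tag{A3}$$

### 2. The static response for $z=0$

For the $AR$ pair, Eq. (18) is $-2D(g_0^2u')'=g_0v$. Integrating it gives exactly

$$P_0=\Big\langle\frac{J^2}{Dg_0^2}\Big\rangle,\qquad J(\phi)=\int_\phi^{\pi/4}g_0v\,d\phi .$$

For $\phi>0$ we have $J=O(g_0)$, so this half contributes only $O(1/D)$. For $\phi<0$, the function $J$ rises to $c_1\phi_s[1+o(1)]$ outside the nodal region. Equation (A3) then gives

$$P_0\simeq\frac{c_1^2\,e^A}{c_2^2\,\Delta_0}\simeq2\langle g_0\rangle\tau_* . \tag{A4}$$

### 3. Spectral estimates

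At $z=0$ the operators (19) reduce to

$$\mathcal L_+^{RR}=\mathcal L_-^{AR}=H_0=-D\partial_\phi^2+\Delta f_0,\qquad \mathcal L_+^{AR}=\mathcal L_-^{RR}=\mathcal L_0=H_0-D(\theta_0')^2 .$$

The potential $\Delta f_0$ is nonnegative, and it is at least $cE_s$ for $|\xi|\ge1$. Poincaré's inequality on $|\xi|\le2$ therefore gives $H_0\ge cE_s$.

Equation (10) gives $\mathcal L_0g_0=0$ and $\mathcal L_0f_0=\Delta$. With Neumann conditions at both ends of $Q$, the ground state of $\mathcal L_0$ is thus $g_0$. The next eigenfunction is odd and can be taken positive for $\phi>0$. Its scalar product with $\mathcal L_0f_0=\Delta$ shows that its eigenvalue is at least $\min(\Delta/f_0)$. This minimum is at least $cE_s$, since $f_0=O(\xi)$.

The Dirichlet condition can only raise eigenvalues. In the response problem, all eigenvalues of $\mathcal L_0$ except the lowest, $\lambda_0$, therefore exceed $cE_s$.

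Since $P_0=\langle v\mathcal L_0^{-1}v\rangle\le1/\lambda_0$, Eq. (A4) shows that $\lambda_0$ is exponentially small. By the Neumann gap, its normalized eigenfunction $\psi$ differs from $g_0/\|g_0\|$ by $O(\sqrt{\lambda_0/E_s})$ in norm. We also have $P_0=\langle v\psi\rangle^2/\lambda_0+O(1/E_s)$ and $\langle vg_0\rangle\simeq\langle g_0\rangle$. Hence

$$\lambda_0\|g_0\|^2\simeq\langle g_0\rangle/2\tau_* . \tag{A5}$$

### 4. Finite frequency and point impurities

Let $z$ be complex with $|z|\le cE_s\phi_s$, for a sufficiently small $c$. Put $\theta=\theta_0+\eta$, where $\eta(0)=\eta'(\pi/4)=0$. Equation (10) becomes

$$H_0\eta=-z\sin\theta+O(\Delta\eta^2).$$

The inverse of $H_0$ is $O(1/E_s)$ in the maximum norm. This follows from the maximum principle, with the comparison function $\text{const}-\frac12[\max(1-\xi,0)]^2$. Because $\Delta_0=E_s/2\phi_s$, the iteration for $\eta$ is a contraction. Its solution is analytic in $z$ and satisfies

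$$\eta=O(|z|/E_s),\qquad\partial_\xi\eta=O\big(\sqrt{1+\xi}\,|z|/E_s\big). \tag{A6}$$

The second estimate follows by interpolating between $\eta$ and the bound on $\eta''$ supplied by the equation. It also follows that $dG/dz=O(1/E_s)$.

Equation (5) gives $\Sigma(\langle g_0\rangle)\le1/(2\tau_\parallel\langle g_0\rangle)$. This is $o(E_s\phi_s)$ when $\tau_s/\tau_\parallel\to0$. Near $G=\langle g_0\rangle$, both $G\,d\Sigma/dG$ and $G\,d\mu/dG$ are $O(\Sigma)$, uniformly in $\bar\sigma$. The self-consistency equation for $z$ is therefore also a contraction. For $|\epsilon|\le\omega/2=O(1/\tau_q)$ it yields

$$n_0\simeq\langle g_0\rangle,\qquad\delta z^{AR}=2\gamma-i\omega+o(\gamma),\qquad d=o(\gamma). \tag{A7}$$

Put $\zeta=|z_1|+|z_2|$, so that $\zeta=O(1/\tau_q)=o(E_s\phi_s)$. By Eqs. (A1) and (A6), each operator (19) differs from its $z=0$ form by a potential that is uniformly $O(\zeta)$.

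Write $\mathcal L_+^{AR}=\mathcal L_0+\delta U$. For this pair $\sin\theta_-=g_0+O(\zeta/E_s)$ and $\sin\theta_+=1+O(\zeta^2/E_s^2)$. Both $g_0$ and $\sin\theta_-$ satisfy Neumann conditions at the two ends of $Q$. Multiplying the Ward identity (17) by $g_0$ and averaging therefore gives

$$\langle g_0\,\delta U\,g_0\rangle=\tfrac12\langle g_0\rangle\,\delta z+O(\phi_s\zeta^2/E_s). \tag{A8}$$

We now separate the component along $\psi$ in Eq. (14). On the orthogonal complement the inverse operator is $O(1/E_s)$. Eliminating that block has three effects:

- It changes the diagonal element $\lambda_0+\langle\psi\,\delta U\,\psi\rangle$ by $O(\zeta^2/E_s)$.
- It changes the amplitude $\langle v\psi\rangle$, which is of order $\phi_s^{1/2}$, by $O(\zeta/E_s)$.
- It adds $O(1/E_s)$ to $P^{AR}$.

The term $d^2\mathcal L_-^{-1}$ is $o(\gamma^2/E_s)$ and falls within these errors. Equations (A5), (A7) and (A8) now give

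$$P^{AR}=\frac{2n_0\,[1+o(1)]}{1/\tau_*+2\gamma-i\omega}+O(1/E_s). \tag{A9}$$

It remains to bound $P^{RR}$. The substitution $\theta_1\to\pi-\theta_1$, $z_1\to-z_1$ preserves Eq. (10) and exchanges $\mathcal L_+$ with $\mathcal L_-$. The preceding argument thus applies to $\mathcal L_-^{RR}$, with $\delta z$ replaced by $z_1+z_2$, and shows that its inverse is $O(\tau_q)$. Hence $d^2\mathcal L_-^{-1}=o(\gamma)$, and $H_0\ge cE_s$ implies $P^{RR}=O(1/E_s)$.

Since $1/E_s=o(n_0\tau_q)$, inserting Eq. (A9) in Eq. (16) gives Eqs. (33) and (34). The same bound on $H_0$ gives $P^h=O(\phi_s/E_s)=O(1/\Delta_0)$, as stated in Sec. IV B.
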